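\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,theorem}
\theoremheaderfont{\bf}
\theorembodyfont{\sl}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
{\theorembodyfont{\rm} \newtheorem{defi}[theo]{Definition}}
{\theorembodyfont{\rm} \newtheorem{rem}[theo]{Remark}}
\newenvironment{proof}{{\sc Proof:}}{\mbox{}\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\wt}{{\rm wt}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\T}{^{\sf T}}

\title{The Costello Bound for Time-Invariant Convolutional Codes\\ of Rate $1/2$ and of Every Rate $1/n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
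\maketitle

{\bf Abstract:}
Costello's lower bound of 1974 on the free distance was obtained for time-varying convolutional codes.
We prove that it is attained asymptotically by almost all time-invariant codes with one input and $n$ outputs, for every $n\geq2$ and over every finite field.
In particular, almost all binary codes of rate $1/2$ and degree $\delta$ have free distance at least $(0.7864-o(1))\delta$, and for rate $1/3$ the constant is $1.3027$.
The proof rests on a sharp estimate for the number of polynomials that have many multiples with a given random support.

{\bf Keywords:} Convolutional codes, free distance, Costello bound, shortened cyclic codes, weight enumerators

{\bf MSC (2020):} 94B10, 94B65, 11T71

\section{Introduction}

For block codes, linearity is no obstacle to reaching the Gilbert--Varshamov bound: almost all linear codes attain it asymptotically.
The counterpart of this bound for convolutional codes is due to Costello~\cite{Co74}, who stated it in the binary case.
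For codes over $\F_q$ with one input, $n$ outputs and large degree $\delta$ it reads
\begin{equation}\label{e-Cos}
   \dist(\cC)\geq\big(\gamma_{q,n}-o(1)\big)\delta,\quad\text{ where }\
   \gamma_{q,n}:=\Big(\log_q\frac{q-1}{q^{1-1/n}-1}\Big)^{-1}.
\end{equation}
For instance, $\gamma_{2,2}=1/\log_2(1+\sqrt2)=0.7864\ldots$ and $\gamma_{2,3}=1.3027\ldots$
The codes in Costello's proof are time-varying, with fresh random coefficients at each step.
The algebraic theory, like most applications, deals with time-invariant codes, that is, with submodules of $\F_q[z]^n$.

Gluesing-Luerssen and Schneider~\cite{GS07} set out to classify time-invariant codes by their error-correcting properties.
They showed that for positive Forney indices the weight adjacency matrix is a complete invariant under monomial equivalence.
This matrix determines the free distance, along with most other distance parameters~\cite{GL09}, but the classification does not tell how large the free distance can be.
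In particular it leaves untouched the old question of whether time-invariant codes attain~\eqref{e-Cos}.

The published positive answers require several inputs.
Zigangirov~\cite{Zi86} obtained the Costello bound for time-invariant codes with sufficiently long branches.
Zigangirov and Chepyzhov~\cite{ZC91} obtained it for two inputs and at least four outputs; see also~\cite{CSZ92}.
One input is the most restrictive case, since grouping $k$ time steps turns a code with one input and $n$ outputs into one with $k$ inputs and $kn$ outputs having the same states and the same distance.
For binary codes with one input and $n\geq3$, Balakirskii~\cite{Ba90} improved an earlier bound of Neumann without reaching~\eqref{e-Cos}.
For $q=n=2$ the bound~\eqref{e-Cos} was derived in~\cite{AAECC} from two conjectures on the weight distribution of shortened cyclic codes.

We will prove unconditionally that almost all time-invariant codes with one input satisfy~\eqref{e-Cos}, for all $q$ and all $n\geq2$; see Theorem~\ref{T-main}.
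This includes the classical case of binary codes of rate $1/2$, which is by far the most delicate one.

The difficulty is that for a fixed message $u$ and a random encoder the $n$ outputs are not uniformly random words.
They range only over the multiples of $u$, a shortened cyclic code, and one has to control the $n$th moment of its weight enumerator as $u$ varies.
In Section~2 we pass from weights to erasures by means of an inequality of Samorodnitsky~\cite{Sa20,Sa20b}.
Section~3 contains the main new ingredient, Theorem~\ref{T-count}, which counts the polynomials whose multiples correct erasures poorly.
The use of symmetry, the area theorem and influences of Boolean functions for the erasure channel goes back to Kudekar et al.~\cite{KKMPSU17}, and the comparison of nested codes of nearly equal rate is an idea of Reeves and Pfister~\cite{RP24}.
Our codes are only approximately shift-invariant, and they need not achieve capacity.
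We will use the symmetry for a different purpose, namely to show that the set of unrecoverable positions has a very short description.
In Section~4 we deduce the main theorem.
For $n=2$ one range of codeword lengths is out of reach of the erasure method, and it is covered by a variance estimate.

Let us fix the terminology.
Throughout, $\F=\F_q$ and $n\geq2$ are fixed.
A row $G=(g_1,\ldots,g_n)\in\F[z]^n$ is {\sl basic\/} if its entries have no nonconstant common divisor.
In this case $\cC=\{uG\mid u\in\F[z]\}$ is a {\sl one-dimensional convolutional code\/} of length $n$ with {\sl encoder\/} $G$ and {\sl degree\/} $\delta=\max_i\deg g_i$.
The encoder is unique up to a nonzero constant.
The {\sl weight\/} $\wt(v)$ of a polynomial or polynomial vector is the number of its nonzero coefficients in $\F$, and the {\sl (free) distance\/} $\dist(\cC)$ is the least weight of a nonzero codeword.

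We write $P_j$ for the space of polynomials of degree less than $j$ and identify it with $\F^j$, the coordinates being indexed by the integer interval $[0,j)$.
Logarithms and entropies are taken to the base $q$ unless another base is indicated.
Two standard facts will be needed.
Firstly, if $G$ is basic of degree $\delta$, then the module $G^\perp=\{h\in\F[z]^n\mid hG\T=0\}$ has a basis with degrees $e_1\leq\ldots\leq e_{n-1}$ such that
\begin{equation}\label{e-Forney}
   e_1+\ldots+e_{n-1}=\delta\quad\text{and}\quad\dim\big(G^\perp\cap P_m^n\big)=(n-1)m-\delta\ \text{ for all }m\geq\delta,
\end{equation}
see~\cite{Fo75}.
Secondly, the largest number $\tau_N$ of divisors of a nonzero polynomial in $P_N$ satisfies
\begin{equation}\label{e-div}
   \tau_N=q^{o(N)}.
\end{equation}
Indeed, treating the prime factors of degree at most $r$ and those of larger degree separately gives $\tau_N\leq qN^{q^{r+1}}2^{N/r}$ for every $r\geq1$.

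\section{Weight Enumerators and Erasures}

In this section we collect the tools from block coding theory and from the analysis of Boolean functions.
For $0<\lambda\leq1$ put
\[
   \theta(\lambda):=\frac{q^\lambda-1}{q-1},\qquad \varphi(\lambda)=\varphi_q(\lambda):=-\log\theta(\lambda).
\]
Thus $\gamma_{q,n}=1/\varphi(1-1/n)$.

\begin{lemma}\label{L-phi}
\begin{enumerate}
\item[(a)] At most $q^{\lambda N+w\varphi(\lambda)}$ words in $\F^N$ have weight at most $w$.
\item[(b)] The function $\varphi$ is decreasing and convex, $\varphi(1)=0$, and $-\varphi'\geq q/(q-1)$.
\item[(c)] For $0<\lambda\leq\lambda'<1$ the quotient $\varphi_q(\lambda)/\varphi_q(\lambda')$ is nonincreasing in $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part~(a) follows from $\sum_{v\in\F^N}\theta(\lambda)^{\wt(v)}=q^{\lambda N}$, and~(b) follows from $-\varphi_q'(s)=k_q(s):=(1-q^{-s})^{-1}$.
As for~(c), the derivative of $\ln k_q(s)$ with respect to $\ln q$ is $-s/(q^s-1)$, which increases with $s$.
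Hence $k_q(s)/k_q(\lambda')$ is nonincreasing in $q$ for $s\leq\lambda'$ and nondecreasing for $s\geq\lambda'$.
Now use $\varphi_q(\lambda)/\varphi_q(\lambda')=1+\int_\lambda^{\lambda'}k_q\big/\int_{\lambda'}^1k_q$.
\end{proof}

A random set $S\subseteq\Z$ is called {\sl $p$-random\/} if it contains each integer independently with probability $p$.
One may think of $S$ as a set of erased positions.

\begin{defi}\label{D-f}
Let $C\subseteq P_N$ be a subspace.
For $S\subseteq\Z$ and $i\in\Z$ put
\[
   C_S:=\{v\in C\mid\supp(v)\subseteq S\},\qquad
   \xi_i^C(S):=\dim C_{S\cup\{i\}}-\dim C_{S\setminus\{i\}}\in\{0,1\}.
\]
Furthermore, let $f_C(p):=\E\dim C_S$, where $S$ is $p$-random.
\end{defi}

We have $\xi_i^C(S)=1$ if and only if some $v\in C$ with $v_i\neq0$ is supported in $S\cup\{i\}$.
Therefore $\xi^C_i(S)$ is monotone in both $S$ and $C$, and it does not depend on whether $i\in S$.
Differentiation gives the area theorem for the erasure channel (see, e.~g., \cite{KKMPSU17}),
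\begin{equation}\label{e-area}
   f_C'(p)=\sum_i\E\,\xi_i^C(S),\qquad f_C(0)=0,\quad f_C(1)=\dim C.
\end{equation}
In particular, $f_C$ is convex and $0\leq f_C'\leq N$.
Each position changes $\dim C_S$ by at most one, and so the bounded differences inequality~\cite{McD89} yields
\begin{equation}\label{e-conc}
   \Pr\big[\,|\dim C_S-f_C(p)|\geq s\,\big]\leq2\exp(-2s^2/N)\ \text{ for all }s>0.
\end{equation}

The following inequality is due to Samorodnitsky~\cite{Sa20,Sa20b} in the binary case; see~\cite{HSS21} for its use in coding theory and~\cite{AHO25} for larger alphabets.
We include a short proof.

\begin{prop}\label{P-Sam}
For every subspace $C\subseteq P_N$ and $0<\lambda\leq1$ we have
\[
   \sum_{v\in C}\theta(\lambda)^{\wt(v)}\leq q^{f_C(\lambda)}.
\]
\end{prop}
\begin{proof}
For $p_0,\ldots,p_{N-1}\in[0,1]$ let $Z=\sum_{v\in C}\prod_{i\in\supp(v)}p_i$.
This is the expectation of $|C_S|$ when each $i$ belongs to $S$ independently with probability $p_i$.
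Hence $Z$ is an affine function $Z(p_i)$ of any single variable, and $\rho:=Z(1)/Z(0)$ lies in $[1,q]$.
On this interval $1+\theta(\lambda)(\rho-1)\leq\rho^\lambda$, since the right hand side is concave and equality holds at both ends.
Thus $\log Z(\theta(\lambda))\leq(1-\lambda)\log Z(0)+\lambda\log Z(1)$.
Applying this to one variable after the other proves the claim.
\end{proof}

Finally, let $\xi$ be a $\{0,1\}$-valued function of $S$ that depends on finitely many positions.
Its {\sl total influence\/} is $I_p(\xi):=\sum_j\Pr[\xi(S\cup\{j\})\neq\xi(S\setminus\{j\})]$, where $S$ is $p$-random.
If $\xi$ is monotone, then $I_p(\xi)=\frac{d}{dp}\E\,\xi(S)$, and therefore
\begin{equation}\label{e-Russo}
   \int_0^1I_p(\xi)\,dp\leq1.
\end{equation}
We will use Friedgut's junta theorem for biased measures; see~\cite{Fr98} and \cite[Sec.~10.3]{OD14}.

\begin{theo}\label{T-Friedgut}
For all $\alpha,\zeta,K>0$ there exists a constant $K'$ with the following property.
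If $\alpha\leq p\leq1-\alpha$ and $I_p(\xi)\leq K$, then there is a $\{0,1\}$-valued function $\Gamma$, depending on at most $K'$ of the variables of $\xi$, such that $\Pr[\Gamma(S)\neq\xi(S)]\leq\zeta$ for $p$-random $S$.
\end{theo}

\section{The Multiples of a Polynomial}

Throughout this section let $m\leq N\leq5m$ and $\ell:=N-m$.
Asymptotic statements refer to $m\to\infty$.
Denote by $\cU_\ell$ the set of polynomials of degree $\ell$ with nonzero constant term.
With $u\in\cU_\ell$ we associate the shortened cyclic code
\[
   C_u:=uP_m\subseteq P_N
\]
of dimension $m$, and we abbreviate $f_u:=f_{C_u}$.

Our aim is to show that $f_u$ is large for only few $u$.
By~\eqref{e-div} a polynomial is nearly determined by any one of its nonzero multiples in $P_N$.
We would like to specify such a multiple by listing its coefficients on the support of $(C_u)_S$ only, which may be much smaller than $S\cap[0,N)$.
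This support depends on $u$, but the next lemma shows that it carries almost no information.

\begin{lemma}\label{L-junta}
Fix $0<\eta\leq1/(2n+2)$.
Let $\frac12\leq\lambda\leq\frac n{n+1}$ and $\emptyset\neq U\subseteq\cU_\ell$.
Choose $p$ uniformly in $[\lambda,\lambda+\eta]$, then a $p$-random set $S$, and, independently of both, $u$ uniformly in $U$.
Then the set
\[
   \Lambda:=\{i\in[0,N)\mid\xi_i^{C_u}(S)=1\}
\]
has conditional entropy $H(\Lambda\mid p,S)=o(m)$, uniformly in $N,\lambda$ and $U$.
\end{lemma}
\begin{proof}
Put $J:=\lceil m^{1/3}\rceil$.
Write each $i\in[0,N)$ as $i=a+j$, where $a$ is a multiple of $J$ and $0\leq j<J$.
In the first two steps $u$ is fixed and the probabilities refer to $(p,S)$.
\\[.6ex]
1) We compare $C_u$ with its shifts.
For $0\leq j<J$ the space $C=z^jC_u$ has codimension $J$ in $D:=uP_{m+J}$.
Since $\xi_i^C\leq\xi_i^D$, we have $f_D'-f_C'\geq0$ on $[0,1]$, and~\eqref{e-area} gives
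\[
   \sum_i\Pr\big[\xi_i^C(S)\neq\xi_i^D(S)\big]=\frac1\eta\int_\lambda^{\lambda+\eta}(f_D'-f_C')\,dp\leq\frac J\eta.
\]
Apply this to $C_u$ and to $z^jC_u$, and observe that $\xi_{a+j}^{z^jC_u}(S)=\xi_a^{C_u}(S-j)$.
Summation over $j$ leads to
\begin{equation}\label{e-shift}
   \sum_{a,j}\Pr\big[\xi_{a+j}^{C_u}(S)\neq\xi_a^{C_u}(S-j)\big]\leq2J^2/\eta=o(m).
\end{equation}
2) Fix $0<\zeta<1/4$ and put $K:=1/(\eta\zeta)$.
Let $K'$ be the constant of Theorem~\ref{T-Friedgut} for $\alpha=1/(2n+2)$.
Given $u,\,p$ and $a$, let $\Gamma_a$ be a function of at most $K'$ positions in $[0,N)$ that differs from $\xi_a^{C_u}$ with the least probability for a $p$-random set; ties are broken by a fixed rule.
By~\eqref{e-Russo} the probability that $I_p(\xi_a^{C_u})>K$ is at most $\zeta$.
Given $p$, the set $S-j$ is $p$-random as well.
Hence $\Pr[\Gamma_a(S-j)\neq\xi_a^{C_u}(S-j)]\leq2\zeta$.
Together with~\eqref{e-shift} this shows that $\hat\Lambda:=\{a+j\in[0,N)\mid\Gamma_a(S-j)=1\}$ satisfies
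\[
   \E\,|\Lambda\triangle\hat\Lambda|\leq2\zeta N+o(m).
\]
3) The set $\Lambda$ is determined by $S$, the list $(\Gamma_a)_a$ and $\Lambda\triangle\hat\Lambda$.
The list has $\lceil N/J\rceil$ entries, each taken from a fixed set of at most $N^{K'}2^{2^{K'}}$ functions.
Its entropy is therefore $o(m)$.
By subadditivity and concavity, the entropy of $\Lambda\triangle\hat\Lambda$ is at most $Nh(2\zeta+o(1))$, where $h$ is the binary entropy function.
Since $\zeta$ can be taken arbitrarily small, the lemma follows.
\end{proof}

We can now count.
Part~(a) of the following theorem suffices for $n\geq3$.
Part~(b), which also exploits the dual code, is needed for $n=2$.

\begin{theo}\label{T-count}
Let $\beta>0$.
For all sufficiently large $m$, all $m\leq N\leq5m$, $\frac12\leq\lambda\leq\frac n{n+1}$ and $s\geq\beta m$ the set $U:=\{u\in\cU_\ell\mid f_u(\lambda)\geq s\}$ has the following properties, where $\mu:=1-\lambda$.
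\begin{enumerate}
\item[(a)] $|U|\leq q^{(\lambda m-s)/\mu+\beta m}$.
\item[(b)] If $N\leq3m$ and $(\mu-\mu^3/3)N\geq m$, then $|U|\leq q^{2\lambda m+\beta m}$.
\end{enumerate}
\end{theo}
\begin{proof}
We may assume $U\neq\emptyset$, so that $s\leq m$.
Fix $\eta>0$ small in terms of $\beta$ and $n$, and let $u,p,S,\Lambda$ be as in Lemma~\ref{L-junta}.
Put $k:=\dim(C_u)_S$.
Since $u$ is independent of $(p,S)$ and $k$ takes at most $m+1$ values, the lemma gives
\begin{equation}\label{e-H}
   \log|U|=H(u\mid p,S)\leq H(u\mid p,S,\Lambda,k)+o(m).
\end{equation}
In estimating the right hand side we may disregard any event of probability $o(1)$, at the cost of another term $o(m)$.
Indeed, conditioning on its indicator costs at most $1$, and all quantities below are $O(m)$.
Given $u$ and $p$, the events $i\in\Lambda$ and $i\in S$ are independent.
Hence, by~\eqref{e-area},
\begin{equation}\label{e-exp}
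   \E\,k=\E f_u(p),\quad \E|\Lambda\cap S|=\E\big[pf_u'(p)\big],\quad \E|\Lambda\setminus S|=\E\big[(1-p)f_u'(p)\big].
\end{equation}
(a) Since $f_u(p)\geq s\geq\beta m$, we have $k\geq1$ with probability $1-o(1)$ by~\eqref{e-conc}.
All words of $(C_u)_S$ are supported in $\Lambda\cap S$.
Thus $u$ divides $q^k-1$ nonzero polynomials supported in $\Lambda\cap S$.
Each such polynomial has at most $\tau_N$ divisors.
Given $S,\Lambda$ and $k\geq1$, double counting therefore leaves at most $2\tau_Nq^{|\Lambda\cap S|-k}$ possibilities for $u$.
From~\eqref{e-div}, \eqref{e-H} and~\eqref{e-exp} we obtain
\begin{equation}\label{e-primal}
   \log|U|\leq\E\big[pf_u'(p)-f_u(p)\big]+o(m).
\end{equation}
Convexity implies $f_u'(p)\leq(m-f_u(p))/(1-p)$, and so
\[
   pf_u'(p)-f_u(p)\leq\frac{pm-s}{1-p}\leq\frac{\lambda m-s}{\mu}+O(\eta m),
\]
where the implied constant depends only on $n$.
This proves~(a).
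\\[.6ex]
(b) Put $S':=[0,N)\setminus S$ and $Y:=(C_u^\perp)_{S'}$, where $C_u^\perp\subseteq\F^N$ is the dual block code.
The projection of $C_u$ onto the positions in $S'$ has dimension $m-k$, hence
\begin{equation}\label{e-dimY}
   \dim Y=|S'|-m+k.
\end{equation}
If $i\in S'\cap\Lambda$, then some word of $C_u$ is nonzero at $i$ and zero on the rest of $S'$.
Consequently all words of $Y$ are supported in $S'\setminus\Lambda$.

Let $r:=\lfloor N/3\rfloor\leq m$.
Call $y\in\F^N$ {\sl regular\/} if the matrix $(y_{i+j})_{0\leq i<r,\,0\leq j\leq\ell}$ has rank $r$.
The condition $y\in C_u^\perp$ means $\sum_ju_jy_{i+j}=0$ for $0\leq i<m$.
Therefore a regular word lies in $C_u^\perp$ for at most $q^{\ell+1-r}$ polynomials $u\in\cU_\ell$.
We claim that, with probability $1-o(1)$, at least half of the words in $Y$ are regular.

To see this, extend $y\in C_u^\perp$ to an infinite sequence with $u(\sigma)y=0$, where $\sigma$ is the left shift.
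If $y$ is not regular, there is a nonzero $c\in P_r$ such that $c(\sigma)y$ vanishes at the positions $0,\ldots,\ell$.
Being annihilated by $u(\sigma)$, the sequence $c(\sigma)y$ is then zero.
Thus $u'(\sigma)y=0$ for $u'=\gcd(u,c)$.
In other words, every nonregular word of $C_u^\perp$ lies in one of the spaces $R(u')\subseteq\F^N$ of initial segments of sequences annihilated by $u'(\sigma)$, where $u'\mid u$ and $\deg u'<r$.

Since $u'(0)\neq0$, any $\deg u'$ consecutive positions form an information set of $R(u')$.
There are three disjoint such intervals in $[0,N)$.
Each of them contains an information set of any given subspace $V\subseteq R(u')$.
Requiring the words of $V$ to vanish on the part of $S$ in this interval thus leaves expected dimension at most $(1-p)\dim V\leq\mu\dim V$.
Using the three intervals in turn we find that, given $u$ and $p$, the expectation of $\dim R(u')_{S'}$ is at most $\mu^3N/3$.
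On the other hand, for $\eta\leq\beta/12$ the expectation of $\dim Y$ is
\[
   (1-p)N-m+f_u(p)\geq\mu N-m-\eta N+\beta m\geq\mu^3N/3+3\beta m/4.
\]
By~\eqref{e-conc} and~\eqref{e-div}, with probability $1-o(1)$ we have $\dim R(u')_{S'}\leq\dim Y-\beta m/4$ for all these $u'$ simultaneously.
The proportion of nonregular words in $Y$ is then at most $\tau_Nq^{-\beta m/4}=o(1)$, which proves the claim.

Given $S,\Lambda,k$ and the event in the claim, double counting leaves at most
\[
   2q^{|S'\setminus\Lambda|-\dim Y+\ell+1-r}=2q^{N-r+1-k-|\Lambda\setminus S|}
\]
possibilities for $u$; here we used~\eqref{e-dimY}.
Hence
\begin{equation}\label{e-dual}
   \log|U|\leq\tfrac23N-\E\big[f_u(p)+(1-p)f_u'(p)\big]+o(m).
\end{equation}
Adding $1-\lambda$ times~\eqref{e-primal} to $\lambda$ times~\eqref{e-dual} we arrive at
\[
   \log|U|\leq\tfrac23\lambda N+\E\big[(p-\lambda)f_u'(p)\big]+o(m)\leq2\lambda m+\eta N+o(m),
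\]
and~(b) follows.
\end{proof}

\begin{rem}
Part~(a) is best possible.
Every $u\in\cU_\ell$ satisfies $f_u(\lambda)\geq m-\mu N$, and for $s=m-\mu N$ the exponent $(\lambda m-s)/\mu$ equals $\ell$.
The theorem says that allowing polynomials of larger degree produces essentially no more polynomials with $f_u(\lambda)\geq s$ than these obvious ones.
\end{rem}

We close the section with an estimate of a different nature.
It concerns truncated multiples and shows that they are well distributed for most $u$.
We identify the ring $R_t:=\F[z]/(z^t)$ with $P_t$.

\begin{lemma}\label{L-var}
Let $m<t\leq2m$, let $B$ be a set of units of $R_t$, and let $B^{(e)}$ be its image modulo $z^{2e+1}$.
For a unit $\bar u\in R_t$ put $A(\bar u):=\#\{g\in P_m\mid\bar ug\in B\}$, and let $M:=q^{m-t}|B|$.
Then
\[
   \sum_{\bar u}\big(A(\bar u)-M\big)^2\leq m\,|B|\sum_{e=0}^{t-m-1}q^{m-e}\,|B^{(e)}|.
\]
\end{lemma}
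\begin{proof}
For arbitrary $c\in R_t$ let $X(c):=\#\{v\in B\mid cv\in P_m\}$.
Then $A(\bar u)=X(\bar u^{-1})$, and the mean of $X$ over $R_t$ is $M$.
The coefficient of $z^{t-1}$ in a product defines a nondegenerate bilinear form on $R_t$, for which $P_m$ is the orthogonal complement of $P_{t-m}$.
Hence for $v,v'\in B$ the number of $c$ with $cv,cv'\in P_m$ is $q^{2m-t}$ times the number of pairs $(a,a')\in P_{t-m}^2$ such that $av+a'v'=0$ in $R_t$.
Summed over $v$ and $v'$, the pair $(0,0)$ contributes exactly $q^tM^2$.
It follows that
\[
   \sum_{c\in R_t}\big(X(c)-M\big)^2=q^{2m-t}\,T,
\]
where $T$ is the number of solutions $(v,v',a,a')$ with $(a,a')\neq(0,0)$.

For such a solution write $(a,a')=z^jh\cdot(b,b')$ with $h(0)\neq0$ and coprime $b,b'$, and let $e$ be the larger of the degrees of $b$ and $b'$.
Then $e+j+\deg h<t-m$, which implies $t-j>2e+1$, and
\begin{equation}\label{e-cong}
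   bv+b'v'\equiv0\pmod{z^{t-j}}.
\end{equation}
As $v$ is a unit and $b,b'$ are coprime, we have $b'(0)\neq0$, and we normalize $b'(0)=1$.
The pair $(b,b')$ is determined by $e$ and the residues of $v,v'$ modulo $z^{2e+1}$.
Indeed, for a second such pair $(\tilde b,\tilde b')$ the polynomial $b\tilde b'-b'\tilde b$ has degree at most $2e$ and is divisible by $z^{2e+1}$, and so it vanishes.
Next, $v$ and $(b,b')$ determine $v'$ modulo $z^{t-j}$ by~\eqref{e-cong}.
For given $e$ and $j$ the solution is thus determined by $v$, by $v'$ modulo $z^{2e+1}$, by the last $j$ coefficients of $v'$, and by $h$.
This leaves at most $|B|\,|B^{(e)}|\,q^jq^{t-m-e-j}$ possibilities.
Summing over $e$ and the at most $m$ values of $j$ completes the proof.
\end{proof}

\section{The Distance of One-Dimensional Codes}

We are ready to state the main result.

\begin{theo}\label{T-main}
Let $\F=\F_q$ be any finite field, $n\geq2$ and $\varepsilon>0$.
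Among the one-dimensional convolutional codes $\cC\subseteq\F[z]^n$ of degree $\delta$, the proportion of those satisfying
\[
   \dist(\cC)>(1-\varepsilon)\,\gamma_{q,n}\,\delta
\]
tends to $1$ as $\delta\to\infty$.
\end{theo}

The proof occupies the rest of this section.
We assume $\varepsilon\leq1/100$ and put
\[
   m:=\delta+1,\qquad d:=(1-\varepsilon)\gamma_{q,n}m.
\]
Sorting the nonzero rows by their greatest common divisor shows that for $\delta\geq1$ there are $(1-q^{1-n})(1-q^{-n})q^{nm}\geq\frac38q^{nm}$ basic rows of degree $\delta$.
Hence it suffices to show that only $o(q^{nm})$ of them generate a nonzero word of weight at most $d$.

The reversal $G^*:=z^{m-1}G(z^{-1})$ of a basic row of degree $\delta$ is again basic of degree $\delta$.
Call such a row {\sl admissible\/} if no entry of $G$ or $G^*$ is divisible by $z^{\lceil\sqrt m\rceil}$.
This excludes only $o(q^{nm})$ rows.
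For $N\geq m$ define
\[
   \cB_N:=\{G\text{ admissible}\mid\wt(uG)\leq d\text{ for some }u\in\cU_{N-m}\}.
\]
Since powers of $z$ do not affect the weight, we have to prove $|\bigcup_N\cB_N|=o(q^{nm})$.
Notice that $uG\in P_N^n$, and that reversing both $u$ and $G$ reverses $uG$ within the time interval $[0,N)$.
In particular, $\cB_N$ is closed under reversal.

We begin with the long codewords, for which it is enough to look at one end.
Put $t_0:=\lceil\frac n{n-1}m+n\sqrt m\rceil$.

\begin{prop}\label{P-long}
$\big|\bigcup_{N\geq2t_0}\cB_N\big|=o(q^{nm})$.
\end{prop}
\begin{proof}
Up to reversal, each $G$ in the union has a word $uG$ with $u(0)\neq0$ whose weight on $[0,t_0)$ is at most $d/2$.

Let $e_1\leq\ldots\leq e_{n-1}$ be the degrees associated with $G$ in~\eqref{e-Forney}, and put $e_0:=\frac m{n-1}-\sqrt m$.
If $e_1\leq e_0$, then $G\in h^\perp$ for a basic row $h$ of some degree $e\leq e_0$.
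Applying~\eqref{e-Forney} to $h$ we see that this happens for at most $\sum_{e\leq e_0}q^{n(e+1)}q^{(n-1)m-e}=o(q^{nm})$ rows $G$.
We discard them.
For the remaining rows $e_{n-1}\leq\delta-(n-2)e_0\leq t_0-m$.

Suppose two of these rows satisfy $uG\equiv u'G'\pmod{z^{t_0}}$, where $u'(0)\neq0$.
For each basis vector $h$ of $G^\perp$ the polynomial $h(G')\T$ is divisible by $z^{t_0}$ and has degree less than $t_0$, so it is zero.
Hence $G'$ is a constant multiple of $G$.
By Lemma~\ref{L-phi}(a) with $\lambda=1/4$, and by Lemma~\ref{L-phi}(c), the logarithm of the number of rows in question is at most
\[
   \frac{nt_0}4+\frac d2\,\varphi(1/4)+O(1)\leq nm\Big(\frac n{4(n-1)}+\frac{\varphi_2(1/4)}{2n\,\varphi_2(1-1/n)}\Big)+o(m).
\]
We have $\varphi_2(1/4)<2.402$.
For $n\geq3$ we use $n\varphi_2(1-1/n)\geq2$, which follows from Lemma~\ref{L-phi}(b), and for $n=2$ we use $\varphi_2(1/2)>1.271$.
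In both cases the expression in parentheses is less than $0.98$.
\end{proof}

Next we turn to the short codewords.
They are responsible for the value of the constant $\gamma_{q,n}$.

\begin{prop}\label{P-short}
There exists $c>0$ such that $|\cB_N|\leq q^{(n-c)m}$ for all large $m$, provided that either $n\geq3$ and $N<2t_0$, or $n=2$ and $N\leq3m$.
\end{prop}
\begin{proof}
Put $\beta:=\varepsilon/(10n)$ and $\ell:=N-m$.
For $u\in\cU_\ell$ let $\nu(u)$ be the number of admissible $G$ with $\wt(uG)\leq d$.
Then $|\cB_N|\leq\sum_u\nu(u)$, and Proposition~\ref{P-Sam} gives, for $0<\lambda\leq1$,
\begin{equation}\label{e-nu}
   \nu(u)\leq\theta(\lambda)^{-d}\Big(\sum_{v\in C_u}\theta(\lambda)^{\wt(v)}\Big)^n\leq q^{d\varphi(\lambda)+nf_u(\lambda)}.
\end{equation}
1) Let $\lambda_0:=1-1/n$, so that $d\varphi(\lambda_0)=(1-\varepsilon)m$.
The polynomials with $f_u(\lambda_0)\geq\beta m$ fall into at most $m+1$ classes of the form $s\leq f_u(\lambda_0)<s+1$ with $s\geq\beta m$.
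By Theorem~\ref{T-count}(a) and~\eqref{e-nu}, each class contributes to $\sum_u\nu(u)$ at most
\[
   q^{(n-1)m-ns+\beta m}\,q^{(1-\varepsilon)m+n(s+1)}=q^{(n-\varepsilon+\beta)m+n}.
\]
If $n\geq3$, then $\ell\leq2m+o(m)\leq(n-1)m+o(m)$.
In this case the polynomials with $f_u(\lambda_0)<\beta m$ contribute at most $q^{\ell+1}q^{(1-\varepsilon+n\beta)m}\leq q^{(n-\varepsilon+n\beta)m+o(m)}$, and we are done.
\\[.6ex]
2) From now on let $n=2$ and $N\leq3m$.
If $N\geq\frac{24}{11}m$, define $\mu_*\in(0,\frac12]$ by $(\mu_*-\mu_*^3/3)N=m$.
Otherwise put $\mu_*:=\frac12$.
In either case
\begin{equation}\label{e-mu}
   0.347\leq\mu_*\leq0.5\quad\text{and}\quad N\leq m/(\mu_*-\mu_*^3/3).
\end{equation}
Let $\lambda_*:=1-\mu_*$, and consider the polynomials with $f_u(\frac12)<\beta m\leq f_u(\lambda_*)$.
They occur only if $\mu_*<\frac12$.
Divide $[\frac12,\lambda_*]$ into $N$ equal parts, and sort these $u$ by the first division point $\lambda$ at which $f_u(\lambda)\geq\beta m$.
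Since $f_u'\leq N$, we have $f_u(\lambda)\leq\beta m+1$.
Theorem~\ref{T-count}(b) applies because $1-\lambda\geq\mu_*$.
Furthermore, convexity of $\varphi$ gives
\begin{equation}\label{e-chord}
   \varphi(\lambda)\leq2(1-\lambda)\varphi(\tfrac12)\ \text{ for }\tfrac12\leq\lambda\leq1.
\end{equation}
As $1-\lambda\geq\frac13$, each class contributes at most
\[
   q^{2\lambda m+\beta m}\,q^{2(1-\varepsilon)(1-\lambda)m+2\beta m+2}\leq q^{(2-2\varepsilon/3+3\beta)m+2}.
\]
3) There remain the polynomials with $f_u(\lambda_*)<\beta m$.
Fix the weights $w_i=\wt(ug_i)$, for which there are $O(m^2)$ choices.
By symmetry we may assume $w_1\leq w_2$.
Let $0<\lambda_1\leq\frac12$.
Since $ug_1\neq0$, there are at most $\tau_Nq^{\lambda_1N+w_1\varphi(\lambda_1)}$ pairs $(u,g_1)$.
For each of them Proposition~\ref{P-Sam} leaves at most $q^{\beta m+w_2\varphi(\lambda_*)}$ choices of $g_2$.
Now use $\varphi(\lambda_1)\geq\varphi(\lambda_*)$, $w_1\leq w_2$, $w_1+w_2\leq d$ and~\eqref{e-mu}.
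The total contribution is at most $q^{(F_q(\lambda_1,\mu_*)+\beta)m+o(m)}$, where
\[
   F_q(\lambda_1,\mu):=\frac{\lambda_1}{\mu-\mu^3/3}+\frac{\varphi_q(\lambda_1)+\varphi_q(1-\mu)}{2\varphi_q(1/2)}.
\]
As $\beta\leq0.0005$, it suffices to find, for every $\mu\in[0.347,0.5]$, some $\lambda_1$ such that $F_q(\lambda_1,\mu)<1.999$.
The function $F_q$ is convex in $\mu$.
For $q=2$ the claim therefore follows from
\begin{align*}
   F_2(0.2,\,0.347)&<1.9982,&F_2(0.2,\,0.4)&<1.9851,\\
   F_2(0.25,\,0.4)&<1.9804,&F_2(0.25,\,0.5)&<1.9900.
\end{align*}
For $q\geq3$, Lemma~\ref{L-phi}(c), the inequality $\varphi_3(0.2)/(2\varphi_3(\frac12))<1.0431$ and~\eqref{e-chord} give
\[
   F_q(0.2,\mu)\leq\frac{0.2}{\mu-\mu^3/3}+1.0431+\mu.
\]
The right hand side is convex and less than $1.991$ at both ends of the interval.
\end{proof}

Propositions~\ref{P-long} and~\ref{P-short} prove Theorem~\ref{T-main} for $n\geq3$.
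For $n=2$ we have $2t_0\leq4.1m$ when $m$ is large, and one range of lengths is left.
Here we will apply Lemma~\ref{L-var} to roughly one half of the codeword, and the divisor bound to all of it.

\begin{prop}\label{P-medium}
Let $n=2$ and $3m<N\leq4.1m$.
Then $|\cB_N|\leq q^{1.999m+o(m)}$, uniformly in $N$.
\end{prop}
\begin{proof}
1) We first normalize the data.
Put
\[
   x:=N/m,\qquad y:=\max\big\{1.564,\,\min\{x/2,\,1.8\}\big\},\qquad t:=\lfloor ym\rfloor,
\]
and split $[0,N)$ into the intervals
\[
   I_1:=[0,\min\{t,N-t\}),\qquad I_2:=[0,t)\setminus I_1,\qquad I_3:=[t,N).
\]
The interval $I_2$ may be empty.
Notice that $[0,2(t-m))\subseteq I_1$ and that $I_3$ contains the mirror image of $I_1$.

Let $G\in\cB_N$ and $v=(v_1,v_2)=uG$, where $u\in\cU_{N-m}$ and $\wt(v)\leq d$.
After a reversal we may assume that the weight of $v$ on $I_1$ does not exceed its weight on $I_3$.
Next, divide each $g_i$ by the largest possible power of $z$.
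By admissibility these two operations map at most $O(m)$ rows to the same row, and the second one changes the weight on any interval by $O(\sqrt m)$.
Let $\omega_i(I)$ denote the weight of $v_i$ on $I$ multiplied by $\varphi_q(\frac12)/\varphi_2(\frac12)$, and put $\omega:=\omega_1+\omega_2$.
With
\[
   w:=0.39322>\frac1{2\varphi_2(1/2)}
\]
it is thus enough to count the rows $G\in P_m^2$ for which some $v=uG$, $u\in\cU_{N-m}$, satisfies
\begin{equation}\label{e-norm}
   v_1(0)\neq0\neq v_2(0),\qquad\omega([0,N))\leq2wm,\qquad\omega(I_1)\leq\omega(I_3)+O(\sqrt m).
\end{equation}
For any constants $\kappa\geq\kappa'\geq0$ these conditions imply
\begin{equation}\label{e-mult}
   \kappa\,\omega(I_1)+\frac{\kappa+\kappa'}2\,\omega(I_2)+\kappa'\omega(I_3)\leq(\kappa+\kappa')wm+o(m).
\end{equation}
2) Cut $[0,N)$ into blocks of length $\lceil\sqrt m\rceil$, the last one possibly shorter.
There are only $q^{o(m)}$ possibilities for the list of weights of $v_1$ and $v_2$ on the blocks, so we may treat each list separately.
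Fix one pair $(v_1,v_2)$ satisfying~\eqref{e-norm}.
Let $B_i$ be the set of all polynomials in $P_N$ with nonzero constant term and the same block weights as $v_i$.
We have to count the rows $G$ such that $uG\in B_1\times B_2$ for some $u\in\cU_{N-m}$.

For an interval $I$ let $b_i(I)$ be the logarithm of the number of restrictions of words of $B_i$ to $I$.
This quantity is subadditive in $I$.
For $k\in\{1,2,3\}$ and a constant $\kappa\geq1.3k$ define
\[
   \psi_k(\kappa):=k\log_2\big(1+2^{-\kappa/k}\big).
\]
The number $\lambda=\psi_k(\kappa)/k$ satisfies $\varphi_2(\lambda)=\kappa/k$ and $\lambda<\frac12$.
On $I$ the weight of a word of $B_i$ differs from that of $v_i$ by $O(\sqrt m)$.
Hence parts~(a) and~(c) of Lemma~\ref{L-phi} yield, for every $q$,
\begin{equation}\label{e-psi}
   k\,b_i(I)\leq\psi_k(\kappa)\,|I|+\kappa\,\omega_i(I)+o(m).
\end{equation}
3) For a unit $\bar u\in R_t$ let $a_i(\bar u)$ be the number of $g\in P_m$ such that $ug\in B_i$ for some $u\in\cU_{N-m}$ with $u\equiv\bar u\pmod{z^t}$.
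The number of rows to be counted is at most $\sum_{\bar u}a_1(\bar u)a_2(\bar u)$.
Counting factorizations of the words in $B_i$ gives
\begin{equation}\label{e-first}
   \sum_{\bar u}a_i(\bar u)\leq\tau_N|B_i|.
\end{equation}
Apply Lemma~\ref{L-var} to the image of $B_i$ in $R_t$.
Write $A_i$ and $M_i$ for the quantities defined there, and $V_i$ for the resulting upper bound.
Then $a_i\leq A_i$, and for some $0\leq e_i<t-m$ we have
\begin{equation}\label{e-MV}
\begin{split}
   \log M_i&=m-t+b_i([0,t)),\\
   \log V_i&\leq m-e_i+b_i([0,t))+b_i([0,2e_i])+o(m).
\end{split}
\end{equation}
Call $\bar u$ {\sl $i$-large\/} if $A_i(\bar u)>2M_i$.
For such $\bar u$ we have $a_i(\bar u)\leq2(A_i(\bar u)-M_i)$, and therefore
\begin{equation}\label{e-second}
   \sum_{\bar u\ i\text{-large}}a_i(\bar u)^2\leq4V_i.
\end{equation}
4) We split $\sum_{\bar u}a_1(\bar u)a_2(\bar u)$ according to the indices $i$ for which $\bar u$ is $i$-large.
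In each case $\Sigma$ denotes the corresponding partial sum.
The lengths of $I_1,I_2,I_3$ are $l_1m,\,l_2m,\,l_3m$ up to $O(1)$, where $l_1:=\min\{y,x-y\}$, $l_2:=y-l_1$ and $l_3:=x-y$.
We will need the following values, each correct up to $10^{-5}$:
\[
\begin{array}{lll}
   \psi_2(5.6)=0.38714,&\psi_2(4.2)=0.60495,&\psi_1(2.8)=0.19357,\\
   \psi_2(4.412)=0.56603,\quad&\psi_1(4.412)=0.06623,\quad&\psi_1(2.206)=0.28302,\\
   \psi_3(7.5)=0.70453,&\psi_2(7.5)=0.20687,&\\
   \psi_3(5.15)=1.14967,&\psi_2(5.15)=0.44764.&
\end{array}
\]
{\sl Neither index.}
Here $a_i\leq2M_i$ for $i=1,2$.
By~\eqref{e-first} we have both $\Sigma\leq2\tau_NM_1|B_2|$ and $\Sigma\leq2\tau_NM_2|B_1|$.
Thus
\[
   2\log\Sigma\leq\sum_{i=1}^2\big(m-t+2b_i(I_1)+2b_i(I_2)+b_i(I_3)\big)+o(m).
\]
Apply~\eqref{e-psi} on $I_1,I_2,I_3$ with the multipliers $5.6,\,4.2,\,2.8$, and then use~\eqref{e-mult}.
We obtain $\log\Sigma\leq E_1m+o(m)$, where
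\[
   E_1:=1-y+l_1\psi_2(5.6)+l_2\psi_2(4.2)+l_3\psi_1(2.8)+4.2w.
\]
{\sl Both indices.}
The Cauchy--Schwarz inequality and~\eqref{e-second} give $\Sigma^2\leq16V_1V_2$.
Since $[0,2e_i]\subseteq I_1$, we get from~\eqref{e-MV}
\[
   2\log\Sigma\leq\sum_{i=1}^2\big(m-e_i+2b_i([0,2e_i])+b_i(I_1\setminus[0,2e_i])+b_i(I_2)\big)+o(m).
\]
Apply~\eqref{e-psi} with the multiplier $4.412$ on both parts of $I_1$ and with $2.206$ on $I_2$.
The resulting coefficient of $e_i$ is $2\psi_2(4.412)-2\psi_1(4.412)-1<0$, so this term may be dropped.
Now~\eqref{e-mult} with $\kappa'=0$ yields $\log\Sigma\leq E_2m+o(m)$, where
\[
   E_2:=1+l_1\psi_1(4.412)+l_2\psi_1(2.206)+2.206w.
\]
{\sl Exactly one index.}
By symmetry we may assume that $\bar u$ is $2$-large and not $1$-large.
As before, $\Sigma\leq2\tau_NM_1|B_2|$.
Moreover, the sum of $a_1(\bar u)^2$ over these $\bar u$ is at most $2\tau_NM_1|B_1|$, and so $\Sigma^2\leq8\tau_NM_1|B_1|V_2$ by the Cauchy--Schwarz inequality.
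Multiplying the two estimates we find
\begin{align*}
   3\log\Sigma\leq{}&3m-2t-e_2+3b_1(I_1)+3b_1(I_2)+b_1(I_3)\\
   &+3b_2([0,2e_2])+2b_2(I_1\setminus[0,2e_2])+2b_2(I_2)+b_2(I_3)+o(m).
\end{align*}
This time we use the multipliers $7.5,\,5.15,\,2.8$ on $I_1,I_2,I_3$.
The coefficient of $e_2$ is $2\psi_3(7.5)-2\psi_2(7.5)-1<0$.
Hence $\log\Sigma\leq E_3m+o(m)$, where
\[
   3E_3:=3-2y+l_1(\psi_2+\psi_3)(7.5)+l_2(\psi_2+\psi_3)(5.15)+2l_3\psi_1(2.8)+10.3w.
\]
5) The numbers $E_1,E_2,E_3$ do not depend on $q$.
As functions of $x\in[3,4.1]$ they are affine between consecutive values of $x$ in the table below, whose last three columns contain upper bounds.
\[
\begin{array}{c|cccc|ccc}
   x&y&l_1&l_2&l_3&E_1&E_2&E_3\\\hline
   3&1.564&1.436&0.128&1.436&1.9989&1.9988&1.9972\\
   3.128&1.564&1.564&0&1.564&1.9958&1.9711&1.9844\\
   3.6&1.8&1.8&0&1.8&1.8969&1.9867&1.9292\\
   4.1&1.8&1.8&0&2.3&1.9936&1.9867&1.9938
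\end{array}
\]
All these bounds are less than $1.999$, and the proposition follows.
\end{proof}

Propositions~\ref{P-short} and~\ref{P-medium} cover all $O(m)$ lengths $N<2t_0$, each with an exponential saving.
Together with Proposition~\ref{P-long} they give $|\bigcup_N\cB_N|=o(q^{nm})$.
This completes the proof of Theorem~\ref{T-main}.

\begin{rem}
A monomial equivalence class in the sense of~\cite{GS07} contains at most $n!\,(q-1)^n|{\rm Aut}(\F)|$ codes, a number independent of $\delta$.
Theorem~\ref{T-main} therefore remains true if one counts equivalence classes instead of codes.
By the main result of~\cite{GS07} this is the same as counting the weight adjacency matrices of one-dimensional codes of degree $\delta\geq1$, up to the equivalence introduced there.
\end{rem}

\section*{Conclusion}
We have seen that time variation is not needed for the Costello bound at rate $1/2$, nor at any other rate $1/n$: over every finite field almost all time-invariant codes with a single input attain it asymptotically.
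The proof is not constructive, and it does not address whether the constant $\gamma_{q,n}$ is optimal.
For binary codes of rate $1/2$ the largest possible distance is now known to lie between $(0.7864-o(1))\delta$ and the Heller bound $(1+o(1))\delta$, see~\cite[Ch.~3]{JZ99}.
It would be interesting to know whether Theorem~\ref{T-count} can also be used to transfer the error exponents of the time-varying ensemble to time-invariant codes.

\end{document}
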